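# Smoothing operators from the mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Neeb–Salmasian–Zellner characterization of smoothing operators for unitary representations of infinite dimensional Lie groups. Its two difficult implications follow from the mean value inequality and uniform boundedness. We also prove Zellner's Smooth Vector Theorem, with a single integral replacing Nelson's commutator theorem and interpolation. Both theorems are obtained in slightly stronger form. As an application, we construct host algebras for semibounded representations without assuming metrizability.

## 1. Results and previous work

Let $G$ be a Lie group modelled on a locally convex space, with Lie algebra $\mathfrak g$ and a smooth exponential function. Let $(\pi,\mathcal H)$ be a *smooth* unitary representation: the space $\mathcal H^\infty$ of vectors with smooth orbit map is dense. Write $\partial\pi(x)$ for the skew-adjoint generator of $t\mapsto\pi(\exp tx)$, and $d\pi(x)$ for its restriction to $\mathcal H^\infty$.

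Let $\mathcal D^\infty$ be the common domain of all products $\partial\pi(x_1)\cdots\partial\pi(x_n)$. For a single operator $T$, put $\mathcal D^\infty(T)=\bigcap_n\mathcal D(T^n)$. Spaces of bounded operators carry the norm topology, and inner products are linear in the first variable. For $A\in B(\mathcal H)$ define

$$
q_n(x_1,\dots,x_n)=\sup\big\{\|A^*d\pi(x_1)\cdots d\pi(x_n)w\| : w\in\mathcal H^\infty,\ \|w\|\le1\big\}\in[0,\infty].
$$

**Theorem A (characterization of smoothing operators).** *For $A\in B(\mathcal H)$ consider the following conditions.*

- (i) *The map $G\to B(\mathcal H)$, $g\mapsto\pi(g)A$, is smooth.*
- (ii) *The map $G\to B(\mathcal H)$, $g\mapsto A^*\pi(g)$, is smooth.*
- (iii) *$A$ is smoothing, that is, $A\mathcal H\subseteq\mathcal H^\infty$.*
- (iv) *$A\mathcal H\subseteq\mathcal D^\infty$.*
- (v) *All operators $A^*d\pi(D)$, $D\in U(\mathfrak g_{\mathbb C})$, are bounded on $\mathcal H^\infty$. Equivalently, all $q_n$ are finite.*
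- (vi) *Each $q_n$ is bounded on a neighbourhood of $0$ in $\mathfrak g^n$.*

*Then*
$$\mathrm{(vi)}\Leftrightarrow\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}\Leftrightarrow\mathrm{(v)}.$$
*If $\mathfrak g$ is metrizable, then* (iii) $\Rightarrow$ (i). *If $\mathfrak g$ is metrizable and barrelled, all six conditions are equivalent.*

*Barrelled* means that every finite lower semicontinuous seminorm $q$ is continuous. Locally convex Baire spaces, in particular Fréchet spaces, are barrelled, because one of the closed sets $\{q\le m\}$ has an interior point.

Put $s_\pi(x)=\sup\operatorname{Spec}(i\partial\pi(x))$. Let $W_\pi$ be the set of points of $\mathfrak g$ near which $s_\pi$ is bounded above. The representation is *semibounded* if $W_\pi\neq\emptyset$.

**Theorem B (smooth vector theorem).** *Let $x_0\in W_\pi$, and let $p$ be a continuous seminorm on $\mathfrak g$ with $c:=\sup\{s_\pi(x_0+x):p(x)\le1\}<\infty$. Put $N=-i\partial\pi(x_0)+c+1$. Then*
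$$\mathcal H^\infty=\mathcal D^\infty(N)=\mathcal D^\infty(\partial\pi(x_0)).$$
*For $x\in\mathfrak g$, $v\in\mathcal H^\infty$ and $k\in\mathbb N_0$,*

$$\|d\pi(x)v\|\le p(x)\|Nv\|+\tfrac12p([x,x_0])\|v\|,\tag{1}$$

$$\|N^kd\pi(x)v\|\le p_k(x)\|N^{k+1}v\|,\tag{2}$$

*where $p_0(x)=p(x)+\frac12p([x,x_0])$ and $p_{k+1}(x)=p_k(x)+p_k([x_0,x])$. Moreover, for such $\pi$, conditions* (i)–(vi) *are equivalent with no assumption on $\mathfrak g$.*

### Previous proofs

Theorem A, without (vi) and with "Baire" in place of "barrelled", is the main theorem on smoothing operators of Neeb, Salmasian and Zellner [NSZ, §2]. Theorem B, without (1) and the last sentence, is Zellner's Smooth Vector Theorem [NSZ, §3]. I know no proofs of these theorems other than the original ones. The later papers [DNSZ, N2, Z] quote the results from [NSZ].

The original proof of Theorem A first develops a criterion for $C^k$-vectors of representations on locally convex spaces, extending [N1]. It then identifies the generators of left multiplication on the continuous vectors in $B(\mathcal H)$. A separate argument proves that $A$ and all $d\pi(D)A$ are continuous vectors. The Baire case also uses results on pointwise limits of continuous maps and on separately continuous multilinear maps.

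The original proof of Theorem B uses the same criterion for $C^k$-vectors, a scale of Hilbert spaces, and a version of Nelson's commutator theorem obtained by interpolation.

### What is new

The main contribution is that none of this machinery is needed. In Theorem A we differentiate only orbit maps that are already known to be smooth, and then take a supremum over the unit ball. In Theorem B the commutator estimate follows from the fundamental theorem of calculus and Cauchy–Schwarz.

These proofs also give criterion (vi), the extension to barrelled spaces, the sharper bound (1), and the removal of metrizability for semibounded representations.

Several underlying ideas are known. Lemma 1 and Corollary 2 are versions of the classical principle that weak smoothness implies smoothness; compare the smooth uniform boundedness theorems in [KM]. The integral in Section 3 is the classical solution formula for $NX+XN=Y$, going back to Heinz [H]. For semigroup methods in commutator theory see [R]. The form bound (6), the induction giving (2), and the algebras in Section 4 come from [NSZ]. Everything we need from these sources is proved below.

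### Background used

We use basic calculus on locally convex manifolds and textbook functional analysis. Recall that $d\pi$ is a representation of $\mathfrak g$ by skew-symmetric operators on the $G$-invariant space $\mathcal H^\infty$. We also use the following standard fact.

**Core theorem** [RS, Theorem VIII.11]. *If $T$ is self-adjoint, then a subspace of $\mathcal D(T)$ that is dense in $\mathcal H$ and invariant under all $e^{itT}$ is a core for $T$.*

In particular, $d\pi(x)^*=-\partial\pi(x)$.

## 2. Proof of Theorem A

Smoothness is meant in the Michal–Bastiani sense, as in [NSZ]. Thus a map $f$ from a manifold $M$ to a normed space is smooth exactly when all the iterated differentials $f^{(0)}=f$, $f^{(n+1)}=df^{(n)}$ exist and are continuous. Here $f^{(n)}$ is defined on the iterated tangent bundle $T^nM$. In a chart, $df(u,h)$ is the derivative at $u$ in the direction $h$.

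Let $X,Y$ be normed spaces. Let $F:M\to B(X,Y)$ be a map such that $F(\cdot)v$ is smooth for every $v\in X$. Define linear maps $F_n(z):X\to Y$, possibly unbounded, by
$$F_n(z)v=(F(\cdot)v)^{(n)}(z),\qquad z\in T^nM.$$

**Lemma 1.** *If each function $\|F_n\|:T^nM\to[0,\infty]$ is locally bounded, then $F$ is smooth.*

*Proof.* Work in a chart of $T^nM$ around a point $u$. Choose a convex $0$-neighbourhood $V$ and $C<\infty$ with $\|F_{n+1}\|\le C$ on $(u+V)\times V$. Apply the mean value inequality to $F_n(\cdot)v$ and take the supremum over $\|v\|\le1$. Since $F_{n+1}$ is linear in its second argument, for $0<\varepsilon\le1$ and $h\in\varepsilon V$ we get
$$\|F_n(u+h)-F_n(u)\|\le\sup_{0\le s\le1}\|F_{n+1}(u+sh,h)\|\le C\varepsilon.$$
So every $F_n$ is norm continuous. In the same way, for any $h$ and small $t\ne0$,
$$\Big\|\frac{F_n(u+th)-F_n(u)}t-F_{n+1}(u,h)\Big\|\le\sup_{|s|\le|t|}\|F_{n+1}(u+sh,h)-F_{n+1}(u,h)\|.$$
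The right side tends to $0$ with $t$, because $F_{n+1}$ is norm continuous. Hence $dF_n=F_{n+1}$ in norm for all $n$. ∎

**Corollary 2.** *If $X$ is complete and $M$ is modelled on a metrizable space, then $F$ is smooth.*

*Proof.* Each $F_{n+1}(z)$ is a pointwise limit of a sequence of difference quotients of $F_n$. By induction and the Banach–Steinhaus theorem, all $F_n(z)$ are bounded operators.

If $z_k\to z$, then $F_n(z_k)v$ converges for each $v$. So $\sup_k\|F_n(z_k)\|<\infty$, again by Banach–Steinhaus. On a first countable space, a function that is bounded along every convergent sequence is locally bounded. Lemma 1 applies. ∎

We now prove the implications of Theorem A.

**(iii) ⇒ (i) for metrizable $\mathfrak g$.** This is Corollary 2 for $F(g)=\pi(g)A$.

**(i) ⇔ (ii) ⇒ (iii) ⇒ (iv).** Use $A^*\pi(g)=(\pi(g^{-1})A)^*$, evaluation at vectors, and $\mathcal H^\infty\subseteq\mathcal D^\infty$.

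**(iv) ⇒ (v).** For $w\in\mathcal H^\infty$ and $v\in\mathcal H$,
$$\langle A^*d\pi(x_1)\cdots d\pi(x_n)w,v\rangle=(-1)^n\langle w,\partial\pi(x_n)\cdots\partial\pi(x_1)Av\rangle.$$
So the vectors $A^*d\pi(x_1)\cdots d\pi(x_n)w$ with $\|w\|\le1$ form a weakly bounded set, hence a bounded one.

**(v) ⇒ (iv).** Given $x\in\mathfrak g$, define $B\in B(\mathcal H)$ by $B^*=-A^*d\pi(x)$ on $\mathcal H^\infty$. Then
$$\langle d\pi(x)w,Av\rangle=-\langle w,Bv\rangle\qquad(w\in\mathcal H^\infty,\ v\in\mathcal H).$$
Since $d\pi(x)^*=-\partial\pi(x)$, we get $A\mathcal H\subseteq\mathcal D(\partial\pi(x))$ and $\partial\pi(x)A=B$. The operator $B$ again satisfies (v), so iteration gives (iv).

**(ii) ⇔ (vi).** For $w\in\mathcal H^\infty$ we have

$$d\pi(x_1)\cdots d\pi(x_k)\pi(g)w=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\,\pi\big(\exp(t_1x_1)\cdots\exp(t_kx_k)g\big)w.\tag{3}$$

If (ii) holds, apply $A^*$ to (3) with $g=1$. The derivatives on the right then exist in operator norm and depend continuously on $(x_1,\dots,x_k)$. So $q_k$ is continuous, which gives (vi).

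Conversely, assume (vi). By homogeneity, $q_k(x_1,\dots,x_k)\le r_k(x_1)\cdots r_k(x_k)$ for some continuous seminorm $r_k$. Thus $q_k$ is locally bounded. We apply Lemma 1 to $F(g)=A^*\pi(g)$, taking $X=\mathcal H^\infty$ with the Hilbert norm. By density, $B(X,\mathcal H)=B(\mathcal H)$.

The expression (3) is smooth on $\mathfrak g^k\times G$ and linear in each $x_j$. Its derivative in $g$ along $t\mapsto\exp(ty)g$ is $d\pi(x_1)\cdots d\pi(x_k)d\pi(y)\pi(g)w$. By the chain rule and induction, $F_n(z)$ is therefore a finite sum of terms

$$A^*d\pi(\xi_1(z))\cdots d\pi(\xi_k(z))\,\pi(\gamma(z)),\tag{4}$$

where $\gamma:T^nG\to G$ is the projection and the $\xi_j:T^nG\to\mathfrak g$ are smooth. Indeed, each term in the differential of (4) either replaces one $\xi_j$ by $d\xi_j$, or appends the right logarithmic derivative of $\gamma$ as a new $\xi_{k+1}$.

Since $\pi(\gamma(z))$ maps $X$ isometrically onto itself, (4) has norm $q_k(\xi_1(z),\dots,\xi_k(z))$, where $q_0=\|A\|$. This is locally bounded in $z$, so Lemma 1 gives (ii).

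**(v) ⇒ (vi) for metrizable barrelled $\mathfrak g$.** Let $S\subseteq\mathfrak g$ be bounded and nonempty. For $0\le j\le n$ put
$$Q_j(x_{j+1},\dots,x_n)=\sup_{x_1,\dots,x_j\in S}q_n(x_1,\dots,x_n).$$
By (v), $Q_0=q_n$ is finite. Suppose $Q_{j-1}$ is finite. As a function of $x_j$ it is a supremum of continuous seminorms, hence a lower semicontinuous seminorm. It is therefore continuous, and so bounded on $S$. Thus $Q_j$ is finite.

It follows that $q_n$ is bounded on $S^n$. In particular, it is bounded along every null sequence in $\mathfrak g^n$. By metrizability it is bounded near $0$.

This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Since $s_\pi(x_0)\le c$, we have $N\ge1$. Write $|v|=\|N^{1/2}v\|$.

**Step 1: density.** Each space $N^k\mathcal H^\infty$ lies in $\mathcal H^\infty$ and is invariant under $e^{itN}$. If it is dense, it is a core for the surjective operator $N$, and so $N^{k+1}\mathcal H^\infty$ is dense too. By induction all these spaces are dense. Equivalently,

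$$\mathcal H^\infty\text{ is dense in }\mathcal D(N^k)\text{ for the norm }\|N^k\cdot\|.\tag{5}$$

**Step 2: a form bound.** Consider the Hermitian form $\beta_x(v,w)=\langle i\,d\pi(x)v,w\rangle$ on $\mathcal H^\infty$. If $p(x)\le1$, the inequalities $s_\pi(x_0\pm x)\le c$ give $\pm\beta_x(v,v)\le|v|^2$. Scaling and polarization yield, for all $x$,

$$|\beta_x(v,w)|\le p(x)\,|v|\,|w|.\tag{6}$$

The relation $[N,i\,d\pi(x)]=d\pi([x_0,x])$ on $\mathcal H^\infty$ reads

$$\beta_x(v,Nw)=\beta_x(Nv,w)+i\beta_{[x,x_0]}(v,w).\tag{7}$$

By (5), the forms extend to $\mathcal D(N)$ with the bound (6), and (7) holds on $\mathcal D(N^2)$.

**Step 3: the operator bounds.** For $u\in\mathcal H$ put $u_t=e^{-tN}u$. Since $\int_0^\infty\lambda e^{-2t\lambda}dt=\frac12$ for $\lambda\ge1$, the spectral theorem gives

$$\int_0^\infty|u_t|^2\,dt=\tfrac12\|u\|^2.\tag{8}$$

Let $v,w\in\mathcal H^\infty$. The curves $v_t,w_t$ lie in $\mathcal D^\infty(N)$. In the norm $|\cdot|$ they are $C^1$ on $[0,\infty)$ and tend to $0$ at infinity. Hence, by (7),
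$$\beta_x(v,w)=-\int_0^\infty\frac d{dt}\beta_x(v_t,w_t)\,dt=\int_0^\infty\Big(2\beta_x\big((Nv)_t,w_t\big)+i\beta_{[x,x_0]}(v_t,w_t)\Big)dt.$$
Now (6), Cauchy–Schwarz and (8) give
$$|\beta_x(v,w)|\le\Big(p(x)\|Nv\|+\tfrac12p([x,x_0])\|v\|\Big)\|w\|.$$
This proves (1). Since $N\ge1$, it also proves (2) for $k=0$. The general case follows by induction:
$$\|N^{k+1}d\pi(x)v\|\le\|N^kd\pi(x)Nv\|+\|N^kd\pi([x_0,x])v\|\le p_{k+1}(x)\|N^{k+2}v\|.$$

**Step 4: smoothness.** For $v,w\in\mathcal H^\infty$, skew-symmetry and $n$ applications of (2) give
$$|\langle d\pi(x_1)\cdots d\pi(x_n)w,v\rangle|\le p_{n-1}(x_1)\cdots p_0(x_n)\,\|w\|\,\|N^nv\|.$$
By (5) this holds for all $v\in\mathcal D(N^n)$.

Let $A\in B(\mathcal H)$ have range in $\mathcal D^\infty(N)$. Then $N^nA$ is bounded by the closed graph theorem. Taking $v=Au$ with $\|u\|\le 1$ gives
$$q_n(x_1,\dots,x_n)\le p_{n-1}(x_1)\cdots p_0(x_n)\,\|N^nA\|.$$
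So $A$ satisfies (vi), and hence all six conditions by Theorem A. Conversely, each of the six conditions implies (iv), and so $A\mathcal H\subseteq\mathcal D^\infty(N)$. Thus they are all equivalent.

Finally, taking $A$ of rank one shows $\mathcal D^\infty(N)\subseteq\mathcal H^\infty$. The opposite inclusion is clear. ∎

## 4. Application to host algebras

A *host algebra* for $G$, a notion due to Grundling, is a $C^*$-algebra $\mathcal A$ with a homomorphism $\eta$ from $G$ to the unitary group of its multiplier algebra, subject to the following condition. For each nondegenerate representation $\rho$ of $\mathcal A$, with extension $\tilde\rho$ to the multipliers, the representation $\tilde\rho\circ\eta$ of $G$ is continuous and determines $\rho$. We call these representations of $G$ *hosted*.

The next theorem is the main application in [NSZ, §4], where the proof requires $G$ to be metrizable. Here $G$ is any Lie group with an exponential function.

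**Theorem C.**

(a) *Let $\pi$ be semibounded, let $\emptyset\ne\Omega\subseteq W_\pi$, and put $E_x=e^{i\partial\pi(x)}$. Then*
$$\mathcal A=C^*\big(\pi(g)E_x\pi(h):g,h\in G,\ x\in\Omega\big)$$
*is a host algebra. Every hosted representation $\sigma$ is smooth and satisfies $s_\sigma\le s_\pi$.*

(b) *Let $s:\mathfrak g\to\mathbb R\cup\{\infty\}$ be bounded above near a point $x_0$. Then some host algebra hosts exactly the smooth unitary representations $\sigma$ with $s_\sigma\le s$.*

*Proof.* (a) Let $\mathcal A_0$ be the dense $*$-subalgebra generated by the displayed operators. It is stable under left and right multiplication by $\pi(G)$, which defines $\eta$.

By the spectral theorem and Theorem B, $E_x\mathcal H\subseteq\mathcal D^\infty(\partial\pi(x))=\mathcal H^\infty$. So every $a\in\mathcal A_0$ is smoothing. By the last sentence of Theorem B, $g\mapsto\pi(g)a$ is a smooth map into the closed subspace $\mathcal A$.

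Let $\rho$ be nondegenerate and put $\sigma=\tilde\rho\circ\eta$. The identity $\sigma(g)\rho(a)=\rho(\pi(g)a)$ shows that $\sigma$ has a dense space of smooth vectors. In particular, $\sigma$ is continuous.

For $x\in\Omega$ choose a Schwartz function $f$ with $\int f(t)e^{it\lambda}dt=e^{-\lambda}$ for $\lambda\ge-s_\pi(x)$. Then $E_xa=\int f(t)\pi(\exp tx)a\,dt$ for $a\in\mathcal A_0$, and this integral converges in norm. Applying $\rho$ and using nondegeneracy gives the strong integral
$$\rho(E_x)=\int f(t)\sigma(\exp tx)\,dt.$$
Thus $\sigma$ determines $\rho$ on the generators, and hence on $\mathcal A$.

To prove $s_\sigma\le s_\pi$, decompose $\rho$ into cyclic summands. We may then assume that it has a cyclic vector $\zeta$. Let $y\in\mathfrak g$ with $m=s_\pi(y)<\infty$. For $a\in\mathcal A_0$ the norm derivative $d\pi(y)a$ lies in $\mathcal A$, and $b=a^*(m-i\,d\pi(y))a$ is positive. Therefore
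$$\langle(m-i\,d\sigma(y))\rho(a)\zeta,\rho(a)\zeta\rangle=\langle\rho(b)\zeta,\zeta\rangle\ge0.$$
The space $\rho(\mathcal A_0)\zeta$ is dense and $\sigma(G)$-invariant, so it is a core for $\partial\sigma(y)$. Hence $s_\sigma(y)\le m$.

(b) The class of smooth representations with $s_\sigma\le s$ is closed under direct sums. It is also closed under subrepresentations, since equivariant projections preserve smooth vectors. Its cyclic members form a set up to equivalence. Let $\pi$ be the direct sum of a set of representatives. Then $s_\pi\le s$, so (a) applies with $\Omega=\{x_0\}$, and every hosted representation lies in the class.

Conversely, each summand of $\pi$ reduces $\mathcal A\subseteq\pi(G)''$. The action of $\mathcal A$ on it is nondegenerate because $E_{x_0}$ has dense range. So every cyclic member of the class is hosted. Every member is a direct sum of cyclic ones, and is therefore hosted too. ∎
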